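# Sharp Asymptotics of Resource Depletion by a Population of Diffusing Species

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stock of resources that is consumed upon encounters with $N$ diffusing particles runs out at a random time. Grebenkov expressed the density of this time as an inverse Laplace transform, which is implicit outside a few symmetric geometries. We derive its sharp asymptotics in general smooth domains, with errors that are uniform in $N$. At short times, we prove the conjectured single-particle law and find its prefactor. The proposed $N$-fold enhancement of this law holds only for small stocks and is otherwise replaced by a cascade of cooperative regimes. For large populations, we obtain a limit law that interpolates between Gumbel and Gaussian statistics, as well as the mean and variance. We also solve the open long-time problem in bounded domains.

## I. Introduction

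When many random walkers draw on one finite stock, how early can it run out, and how long can it last? Grebenkov [1] turned this question into a precise model. Each of $N$ independent Brownian particles takes resources whenever it meets a stock region on a reflecting boundary. Consumption is measured by the total boundary local time $\ell_t$, so a stock of size $\ell$ is exhausted at
$$\mathcal T_{\ell,N}=\inf\{t>0:\ell_t>\ell\}.\tag{1}$$
The main result of [1] expresses the density $U_N$ of this time through the survival probability of one particle. Its asymptotic analysis left three matters unsettled:

- The short-time form of $U_1$ in a general domain was conjectured, and the relation $U_N\approx NU_1$ was obtained by a formal expansion.
- For particles released away from the stock, the large-$N$ behavior of the mean was examined numerically, on the half-line.
- The long-time behavior in bounded domains was left open.

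Most related work uses the encounter-based approach [2] for a single particle. Short-time formulas are known for the interval [3] and the exterior of a disk [4]. A Bessel-function approximation was found for small targets [5], and Gaussian and curvature-corrected approximations are discussed in [6]. The total local time of many particles has been studied for spatially extended initial conditions [7,8]. At $\ell=0$, Eq. (1) is the fastest first-passage time [9], whose Gumbel limit was established by Lawley [10].

In this paper, we settle the three matters for smooth stock regions without edges. Our estimates are uniform in $N$, so they also cover joint limits of time and population size.

## II. Model and general solution

Let $\Omega\subset\mathbb R^d$ be a domain with compact $C^\infty$ boundary. It may be bounded, an exterior domain, or the half-line. The stock region $\Gamma$ is a nonempty union of connected components of $\partial\Omega$. We set the diffusion coefficient $D$ to $1$. To restore it, replace $t$ by $Dt$ and multiply $U_N$ by $D$.

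Each particle starts at $x_0\in\Omega$ and obeys $dX_t=\sqrt2\,dW_t-\mathbf n(X_t)\,dK_t$, where $\mathbf n$ is the outward normal and $K_t$ is the boundary local time. Let $\ell^i_t$ be the part of $K_t$ that particle $i$ accumulates on $\Gamma$, and let $\ell_t=\sum_i\ell_t^i$. Put
$$Q_N(\ell,t)=\mathbb P\{\mathcal T_{\ell,N}<t\}=\mathbb P\{\ell_t>\ell\},\qquad U_N=\partial_tQ_N .$$
The function $S_q(t)=\mathbb E\,e^{-q\ell_t^1}$ is the survival probability for the Robin condition $(\partial_n+q)S_q=0$ on $\Gamma$, with the Neumann condition elsewhere. The solution of [1] reads
$$1-Q_N(\ell,t)=\mathcal L^{-1}_{q,\ell}\{[S_q(t)]^N/q\}.\tag{2}$$

### A. General properties

Let $\delta>0$ be the distance from $x_0$ to $\Gamma$. We call $x_0$ *regular* if:

1. it has a unique nearest point $s_0\in\Gamma$;
2. the segment $[x_0,s_0)$ lies in $\Omega$;
3. $1+\delta\kappa_i>0$ for all principal curvatures $\kappa_i$ of $\Gamma$ at $s_0$, counted positive outside a ball.

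Conditions 1 and 3 hold almost everywhere, by the theorems of Rademacher and Sard. Condition 2 is automatic if $\Gamma=\partial\Omega$, or if $\partial\Omega\setminus\Gamma$ is the wall of a convex container. For a regular point, define
$$A=\prod_{i=1}^{d-1}(1+\delta\kappa_i)^{-1/2},\qquad h=\frac12\sum_{i=1}^{d-1}\kappa_i .\tag{3}$$
In Secs. II A–II C, $x_0$ is regular and $0\le\ell\le L$, with $L\ge1$ arbitrary but fixed. Constants depend only on $\Omega,\Gamma,x_0,L$ and on any parameter declared fixed.

The law $\pi_t$ of $\ell_t^1$ has an atom $S_\infty(t)$ at zero and a density $\rho=-\partial_\ell Q_1$. Both are continuously differentiable in $t$ (Appendix A). Since $\partial_t\pi_t[0,y]=-U_1(y,t)$, differentiating $1-Q_N=\pi_t^{*N}[0,\ell]$ gives
$$U_N(\ell,t)=N\int_{[0,\ell]}U_1(\ell-y,t)\,\pi_t^{*(N-1)}(dy).$$
Separating the atoms and symmetrizing, we get the exact formula
$$U_N=\sum_{n=1}^N\binom Nn S_\infty^{N-n}\int_{\Sigma_n}\sum_{i=1}^nU_1(y_i,t)\prod_{j\ne i}\rho(y_j,t).\tag{4}$$
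Here $\Sigma_n=\{y_i\ge0,\ y_1+\dots+y_n=\ell\}$ carries the measure $dy_1\cdots dy_{n-1}$. The $n$-th term collects the histories in which exactly $n$ particles have reached the stock.

### B. Short-time behavior

In Appendix A we prove that, as $t\to0$,
$$\rho(\ell,t)=Ae^{-h\ell}\,\frac{e^{-(\delta+\ell)^2/(4t)}}{\sqrt{\pi t}}\,[1+\varepsilon(\ell,t)],\qquad|\varepsilon|+|\partial_\ell\varepsilon|\le Ct,\tag{5}$$
and
$$U_1=\frac{\delta+\ell}{2t}\,\rho\,[1+O(t)],\qquad Q_1=\frac{2t}{\delta+\ell}\,\rho\,[1+O(t)].\tag{6}$$
Thus $U_1\propto t^{-3/2}e^{-(\delta+\ell)^2/(4t)}$. This proves the conjecture of [1] at every regular point and identifies the prefactor.

The bound on $\partial_\ell\varepsilon$ prevents errors from accumulating over many particles. With $\rho_0(t)=\rho(0^+,t)$, it gives
$$\rho(y,t)=\rho_0\exp\Big[-hy-\frac{\delta y}{2t}-\frac{y^2}{4t}+O(ty)\Big].$$
The error is proportional to $y$, and the $y_i$ in Eq. (4) add up to $\ell$. Hence $\prod_j\rho(y_j,t)$ has relative error $O(t)$ for every $n$. By Eq. (6), the sum of the positive ratios $U_1(y_i,t)/\rho(y_i,t)$ is $(n\delta+\ell)[1+O(t)]/(2t)$.

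This proves our **first main result**: uniformly in $N\ge1$ and $\ell\in[0,L]$,
$$U_N(\ell,t)=[1+O(t)]\;e^{-h\ell-\delta\ell/(2t)}\sum_{n=1}^N\binom NnS_\infty^{N-n}\rho_0^{\,n}\,\frac{n\delta+\ell}{2t}\,G_n(\ell,t),\tag{7}$$
where $G_n=\int_{\Sigma_n}e^{-\sum_iy_i^2/(4t)}$ does not depend on the geometry.

Now fix $N$ and $\ell>0$. The integrand of $G_n$ concentrates at $y_i=\ell/n$, so dropping the constraints $y_i\ge0$ causes an exponentially small relative error. The resulting Gaussian integral is $(4\pi t)^{(n-1)/2}n^{-1/2}e^{-\ell^2/(4nt)}$. Taking $\rho_0$ from Eq. (5), we find
$$U_N(\ell,t)=[1+O(t)]\;e^{-h\ell}\sum_{n=1}^N\binom Nn2^{n-1}A^n\,\frac{n\delta+\ell}{\sqrt{4\pi nt^3}}\;e^{-(n\delta+\ell)^2/(4nt)} .\tag{8}$$
The dominant term minimizes $n\delta^2+\ell^2/n$. Its index is $\min(N,n_*)$, where
$$\sqrt{n_*(n_*-1)}<\ell/\delta<\sqrt{n_*(n_*+1)} .\tag{9}$$
At the thresholds $\ell/\delta=\sqrt2,\sqrt6,\dots,\sqrt{N(N-1)}$, two neighboring terms are of the same order. The cascade reflects a trade-off: each additional consumer must travel the distance $\delta$, but it reduces the share that the others must collect.

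In particular, for $N\ge2$ **the relation $U_N\simeq NU_1$ of [1] holds if and only if $\ell<\sqrt2\,\delta$.** For larger stocks, $U_N/(NU_1)$ diverges at least as fast as $e^{(\ell^2-2\delta^2)/(8t)}$.

A sum with the exponents of Eq. (8) already appears in Appendix A of [1], for the large-$\ell$ tail of the local time on the half-line, but it was not applied there to the short-time limit with $\delta>0$. Transitions in the number of contributing particles are also known for long-time occupation statistics of non-crossing particles [11].

### C. Large populations

Define
$$Z_N=\frac{AN}{\sqrt{\pi\ln N}}\exp\Big(-\frac{\delta^2}{4\mathcal T_{\ell,N}}\Big),\qquad m=\frac{2\ell}{\delta}\ln N .$$
Our **second main result**, proved in Appendix B, is that uniformly in $y\ge0$ and $\ell\in[0,L]$,
$$\mathbb P\{Z_N<y\}=\int_0^ye^{-m-y'}I_0\big(2\sqrt{my'}\big)\,dy'+O\Big(\frac{\ln\ln N}{\sqrt{\ln N}}\Big),\tag{10}$$
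where $I_0$ is the modified Bessel function. Thus $2Z_N$ is approximately a noncentral $\chi^2$ variable with two degrees of freedom.

For $\ell\ll\delta/\ln N$, the variable $Z_N$ is asymptotically exponential, which is the Gumbel law of [10]. For any fixed $\ell>0$, in contrast, $(\mathcal T_{\ell,N}-t_N)/\sigma_N$ converges to a standard Gaussian variable, with
$$t_N=\frac{\delta^2}{4}\Big[\ln N-\frac32\ln\ln N+\ln\frac{A\delta}{2\sqrt\pi\,\ell}\Big]^{-1},\qquad\sigma_N=\frac{\delta^2\sqrt{\delta/\ell}}{4(\ln N)^{5/2}} .\tag{11}$$
In bounded domains and on the half-line, all moments converge as well. In particular,
$$\mathbb E\,\mathcal T_{\ell,N}=t_N+o(\sigma_N),\qquad\operatorname{Var}\mathcal T_{\ell,N}=\sigma_N^2\,[1+o(1)].\tag{12}$$
This proves the logarithmic decay observed numerically in [1] and determines its corrections down to the scale of the fluctuations.

### D. Long-time behavior

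Let $\Omega$ be bounded, let $x_0\in\Omega$ be arbitrary, and fix $\ell>0$ and $t_0>0$. Define three single-particle functions by
$$\ln\frac{S_q(t)}{S_\infty(t)}=\frac{\alpha(t)}q-\frac{\beta(t)}{q^2}+O(q^{-3})\quad(q\to\infty),\qquad\gamma(t)=-\partial_t\ln S_\infty(t).\tag{13}$$
Appendix C shows that this expansion exists and that $\alpha,\gamma>0$.

Our **third main result**, also proved there, is that with $\omega=\sqrt{N\ell\,\alpha(t)}$,
$$U_N(\ell,t)=N\gamma\,S_\infty^N\,\frac{e^{2\omega-\ell\beta/\alpha}}{\sqrt{4\pi\omega}}\,\big[1+O\big((Nt)^{-1/2}\big)\big]\tag{14}$$
as $Nt\to\infty$, uniformly in $N\ge1$ and $t\ge t_0$. The same formula without the factor $N\gamma$ holds for $1-Q_N$.

For fixed $N$, Eq. (14) reduces to spectral data. Let $\lambda_0$ and $u_0>0$ be the lowest eigenvalue and the normalized eigenfunction of $-\Delta$, with the Dirichlet condition on $\Gamma$ and the Neumann condition elsewhere. The lowest Robin eigenvalue satisfies
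$$\lambda(q)=\lambda_0-\frac aq+\frac b{q^2}+O(q^{-3}),\qquad a=\int_\Gamma(\partial_nu_0)^2 .\tag{15}$$
Such expansions are known for real $q$ [12,13], and Appendix C gives the complex version needed here. It also shows that $\alpha=at+O(1)$ and $\beta=bt+O(1)$. With $\psi_\infty=u_0(x_0)\int_\Omega u_0$, we obtain
$$U_N(\ell,t)=\frac{N\lambda_0\psi_\infty^N\,e^{-\ell b/a}}{\sqrt{4\pi}\,(Na\ell t)^{1/4}}\exp\big(-N\lambda_0t+2\sqrt{Na\ell t}\,\big)\,[1+O(t^{-1/2})].\tag{16}$$
This is the missing "class I" law of [1]. The stock size leaves the decay rate unchanged but produces a growing stretched-exponential factor.

### E. Example of a spherical stock region

Let $\Gamma$ be a sphere of radius $R$ in $\mathbb R^3$, and let $r_0=|x_0|$.

Outside the sphere, $\delta=r_0-R$, $A=R/r_0$ and $h=1/R$. The leading terms of Eqs. (5, 6) then reproduce the exact $U_1$ given in [1]. The comparisons with $NU_1$ plotted in [1] have $\ell/\delta=1$ or $0.1$, both below $\sqrt2$, which explains the agreement seen there. For $r_0=2R$, $\ell=3R$ and $N\ge3$, Eq. (8) gives
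$$U_N\simeq\binom N3\frac{\sqrt3\,R\,e^{-3}}{\sqrt{4\pi t^3}}\,e^{-3R^2/t},$$
whereas $NU_1$ is of order $t^{-3/2}e^{-4R^2/t}$.

Inside the sphere, every point except the center is regular, with $\delta=R-r_0$, $A=R/r_0$ and $h=-1/R$. The Robin eigenvalue solves $1-z\cot z=qR$ with $z=R\sqrt{\lambda(q)}$, so $z=\pi-\pi/(qR)+O(q^{-3})$. The constants in Eq. (16) are therefore
$$\lambda_0=\frac{\pi^2}{R^2},\qquad a=\frac{2\pi^2}{R^3},\qquad\frac ba=\frac1{2R},\qquad\psi_\infty=\frac{2R\sin(\pi r_0/R)}{\pi r_0}.$$

## III. Discussion and Conclusion

For a bounded domain, a regular starting point and a fixed $\ell>0$, Eqs. (7) and (14) give the leading behavior of $U_N$ in every asymptotic regime: $t\to0$, $t\to\infty$, $N\to\infty$, and their combinations. They show that depletion is a collective event. An unusually early depletion is the work of about $\min(N,\ell/\delta)$ particles, and in a large population the sharing of the stock turns Gumbel fluctuations into narrower Gaussian ones.

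Two settings lie outside our proofs.

(i) For a stock that is a patch with an edge, the elliptic regularity used below fails at the edge, and the expansion (13) need not hold.

(ii) The short-time results exclude starting points that are not regular, such as focal points or points screened from the stock by an obstacle. We have also not revisited particles released on the stock itself.

## Appendix A: A single particle at short times

In this Appendix, $\ell_t$ and $T_\ell=\mathcal T_{\ell,1}$ refer to one particle, $\tau$ is its hitting time of $\Gamma$, and $r(x)$ is the distance from $x$ to $\Gamma$. We adapt the ray method [14] to the local time and bound its remainder.

### 1. The Dirichlet-to-Neumann operator

Let $\Delta_\infty$ be the Laplacian with the Dirichlet condition on $\Gamma$ and the Neumann condition elsewhere. For $p$ outside its spectrum, let $P_pf$ be the square-integrable solution of $\Delta v=pv$ with $v=f$ on $\Gamma$ and $\partial_nv=0$ elsewhere. As in [2], put $\mathcal M_pf=\partial_nP_pf|_\Gamma$.

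If $p$ stays at a positive distance from the spectrum, then
$$\sup_\Gamma|\mathcal M_p^j1|\le C_j(1+|p|)^{c_j},\qquad\|P_pf\|_{L^2(\Omega)}+|P_pf(x_0)|\le C(1+|p|)^c\|f\|_{L^2(\Gamma)}.\tag{A1}$$
Indeed, extend $f$ to a function $\tilde f$ supported near $\Gamma$, and write $P_pf=\tilde f+(p-\Delta_\infty)^{-1}(\Delta-p)\tilde f$. The resolvent is bounded on $L^2$. The elliptic estimate $\|v\|_{H^{j+2}}\le C(\|\Delta v\|_{H^j}+\|v\|_{L^2})$ applies because the two boundary conditions hold on different components. Iterating it shows that $\mathcal M_p$ loses one derivative, with a norm polynomial in $|p|$. Sobolev embedding gives the first bound. The second follows from Green's identity $\int_\Omega g\,P_pf=-\int_\Gamma f\,\partial_n(p-\Delta_\infty)^{-1}g$ and interior regularity.

### 2. A priori bounds

Let $\mu$ be large and $\phi(x)=\max(\delta-|x-x_0|,0)$, so that $\phi\le r$. Put $g=\chi_1e^{-\mu\phi}$, where $0\le\chi_1\le1$ is smooth, compactly supported, and equal to $1$ for $r\le\delta+1$. We claim that
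$$\mathbb E_{x_0}e^{-\mu^2T_\ell}\le C\mu^ce^{-\mu(\delta+\ell)},\qquad\mathbb E_{x_0}\int_0^{T_\ell}e^{-\mu^2t+\mu\ell_t}g(X_t)\,dt\le C\mu^ce^{-\mu\delta}.\tag{A2}$$

*After the first hit.* Choose a smooth $\hat r$ that equals $r$ near $\Gamma$, is constant outside a thin collar, and has $|\nabla\hat r|\le1$. Let $\mu'=\mu-\sup|\Delta\hat r|$. By Itô's formula, $\exp[-\mu^2t+\mu'\ell_t-\mu'\hat r(X_t)]$ is a supermartingale: the boundary terms cancel, and $\mu'^2|\nabla\hat r|^2-\mu'\Delta\hat r\le\mu^2$. Hence $\mathbb E_se^{-\mu^2T_y}\le Ce^{-\mu y}$ for $s\in\Gamma$ and $y\le L$. Integration by parts then gives
$$\mu^2\,\mathbb E_s\int_0^{T_\ell}e^{-\mu^2t+\mu\ell_t}dt\le1+\mu\int_0^\ell e^{\mu y}\,\mathbb E_se^{-\mu^2T_y}dy\le C\mu .$$

*Before the first hit.* The function
$$v(x)=\mathbb E_x\Big[e^{-\mu^2\tau}+\int_0^\tau e^{-\mu^2t}g(X_t)\,dt\Big]$$
solves $(\mu^2-\Delta)v=g$, with $v=1$ on $\Gamma$ and $\partial_nv=0$ elsewhere. Put $v_0=v-\zeta(\mu r)$, where $\zeta$ is smooth, $\zeta(0)=1$, and $\zeta=0$ on $[1,\infty)$. Then $v_0$ vanishes on $\Gamma$, and $g_0=(\mu^2-\Delta)v_0$ satisfies $|g_0|\le C\mu^2g$.

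With $\mu''=\sqrt{\mu^2-1}$, Agmon's identity [15] reads
$$\int_\Omega e^{2\mu''\phi}v_0g_0=\int_\Omega\Big[|\nabla(e^{\mu''\phi}v_0)|^2+(\mu^2-\mu''^2|\nabla\phi|^2)\,e^{2\mu''\phi}v_0^2\Big].$$
Since $|\nabla\phi|\le1$, it yields $\|e^{\mu''\phi}v_0\|_{L^2}\le\|e^{\mu''\phi}g_0\|_{L^2}\le C\mu^2$. The interior estimate on the ball of radius $1/\mu$ around $x_0$ gives $v(x_0)\le C\mu^{2+d/2}e^{-\mu\delta}$.

The strong Markov property at $\tau$ combines the two steps into Eq. (A2).

### 3. An approximate solution

Let $I=[s_0,x_0]$. Every point of $I$ has $s_0$ as its unique nearest point on $\Gamma$ and is not focal. By the inverse function theorem, $x=s-r\mathbf n(s)$ therefore defines smooth coordinates $(s,r)$ on a small neighborhood $V$ of $\Gamma\cup I$ in $\overline\Omega$. We take $V$ to be a thin collar of $\Gamma$ together with a thin bundle of normal segments around $I$, so that it avoids $\partial\Omega\setminus\Gamma$. In $V$, one has $\Delta r=\sum_i\kappa_i(s)/(1+r\kappa_i(s))$.

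Set $A_{-1}=0$ and define smooth amplitudes $A_j(x,\ell)$ by
$$\partial_\ell A_j=-h(s)A_j+\tfrac12\Delta A_{j-1}\ \text{ on }\Gamma,\qquad(2\partial_r+\Delta r)A_j=\Delta A_{j-1}\ \text{ in }V,$$
with $A_0(s,0)=1$ and $A_j(s,0)=0$ for $j\ge1$. One first solves the ordinary differential equation in $\ell$, then the one in $r$. Since $\Delta r=2h(s)$ on $\Gamma$, these equations imply $\partial_rA_j=\partial_\ell A_j$ there. They also give $A_0(x_0,\ell)=Ae^{-h\ell}$.

Let $\operatorname{Re}p=\mu^2$ and $k=\sqrt p$, so that $\operatorname{Re}k\ge\max(\mu,|k|/\sqrt2)$. Take a cutoff $\chi$ supported in $V$ and equal to $1$ near $\Gamma\cup I$. For an integer $J\ge3$, put
$$w(x,\ell)=\chi(x)\,e^{-k(r+\ell)}\sum_{j=0}^Jk^{-j}A_j(x,\ell).$$
On $\Gamma$, we have exactly $\partial_rw=\partial_\ell w$ and $w(s,0)=1$. Apart from terms with derivatives of $\chi$, the residual $(\Delta-p)w$ equals $\chi k^{-J}e^{-k(r+\ell)}\Delta A_J$.

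By the triangle inequality and the uniqueness of $s_0$, the equality $r=\phi$ holds only on $\Gamma\cup I$. Thus $r-\phi\ge r_*>0$ on the support of $\nabla\chi$, and the cutoff terms are at most $C|k|e^{-r_*|k|/\sqrt2}e^{-\mu(\phi+\ell)}$. Altogether,
$$|(\Delta-p)w(x,\ell)|\le C|k|^{-J}e^{-\mu\ell}g(x).$$

### 4. The remainder

Let $u(\ell)=\mathbb E_{x_0}e^{-pT_\ell}$ and $\mathcal E(\ell)=u(\ell)-w(x_0,\ell)$. Itô's formula for $e^{-pt}w(X_t,\ell-\ell_t)$ has no boundary term and gives
$$\mathcal E(\ell)=\mathbb E_{x_0}\int_0^{T_\ell}e^{-pt}\,[(\Delta-p)w](X_t,\ell-\ell_t)\,dt .$$
By Eq. (A2), $|\mathcal E|\le C|k|^{c-J}e^{-\mu(\delta+\ell)}$. Here and below, the exponent $c$ is independent of $J$.

To control derivatives, apply Itô's formula to $e^{-pt}P_pf(X_t)$:
$$\mathbb E_{x_0}[e^{-pT_\ell}f(X_{T_\ell})]=P_pf(x_0)-\int_0^\ell\mathbb E_{x_0}[e^{-pT_y}\mathcal M_pf(X_{T_y})]\,dy .$$
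Iteration gives $u'''(\ell)=-\mathbb E_{x_0}[e^{-pT_\ell}\mathcal M_p^31(X_{T_\ell})]$. Equations (A1, A2) and the explicit form of $w$ then imply $|\mathcal E'''|\le C|k|^ce^{-\mu(\delta+\ell)}$.

On an interval of length $\epsilon$, one has $\sup|\mathcal E^{(j)}|\le C(\epsilon^{-j}\sup|\mathcal E|+\epsilon^{3-j}\sup|\mathcal E'''|)$. Choosing $\epsilon=|k|^{-J/3}\le1/\mu$, we get
$$|\mathcal E^{(j)}(\ell)|\le C|k|^{c-J/3}e^{-\mu(\delta+\ell)},\qquad j=0,1,2 .\tag{A3}$$

The Laplace transform of $Q_1$ in time is $u/p$. With $z=\delta+\ell$, inversion gives
$$Q_1=\sum_{j=0}^JA_j(x_0,\ell)E_j(z,t)+\frac1{2\pi i}\int_{\operatorname{Re}p=\mu^2}e^{pt}\,\mathcal E\,\frac{dp}p,\tag{A4}$$
where $E_j$ is the inverse transform of $k^{-j-2}e^{-kz}$. For large $J$, Eq. (A3) allows us to differentiate the integral once in $t$ and twice in $\ell$. After differentiating, choose $\mu=z/(2t)$. If $J$ is large enough, the integral and all these derivatives are $O(t^3e^{-z^2/(4t)})$.

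Finally, $\partial_zE_j=-E_{j-1}$ and $\partial_tE_j=E_{j-2}$, while
$$E_{-1}=\frac{e^{-z^2/(4t)}}{\sqrt{\pi t}},\qquad E_{-2}=\frac z{2t}E_{-1},\qquad\frac{E_j}{E_{-1}}=\int_0^\infty\frac{y^j}{j!}\,e^{-zy/(2t)-y^2/(4t)}dy\quad(j\ge0).$$
For $z\ge\delta$, the last ratio and its $z$-derivative are $O(t^{j+1})$, and $E_0/E_{-1}=(2t/z)[1+O(t)]$. Substituting these into Eq. (A4) and its derivatives proves Eqs. (5, 6).

## Appendix B: The limit of many particles

### 1. Limit law

Let $\Phi(m,y)$ be the integral in Eq. (10). Take independent Poisson variables $\Pi_y,\Pi'_m$ with means $y,m$, and independent unit exponential variables $e_i$. Then
$$\Phi(m,y)=\mathbb P\{\Pi_y>\Pi'_m\}=\mathbb P\{e_1+\dots+e_{\Pi_y}>m\}.\tag{B1}$$
The first equality follows by differentiating in $y$, which gives $\mathbb P\{\Pi_y=\Pi_m'\}=e^{-m-y}I_0(2\sqrt{my})$. The second holds because the partial sums of the $e_i$ form a Poisson process.

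Similarly, $-\partial_m\Phi=\mathbb P\{\Pi_y=\Pi'_m+1\}$. The largest Poisson probability at mean $y$ is at most $y^{-1/2}$, so
$$|\Phi(m',y')-\Phi(m,y)|\le2|\sqrt{m'}-\sqrt m|+2|\sqrt{y'}-\sqrt y|.\tag{B2}$$

Put $\nu=\ln N$, $\eta=\nu^{-1}\ln\nu$ and $B=1+6L/\delta$. For $y\in[1/\nu,B\nu]$, define $t$ by $AN(\pi\nu)^{-1/2}e^{-\delta^2/(4t)}=y$. Then $\{Z_N<y\}=\{\ell_t>\ell\}$, and Eqs. (5, 6) give
$$\frac{\delta^2}{4t}=\nu[1+O(\eta)],\qquad NQ_1(0,t)=y[1+O(\eta)].\tag{B3}$$

The number of particles with $\ell_t^i>0$ is binomial. It can be coupled to a Poisson variable of the same mean, with failure probability at most $NQ_1(0,t)^2=O(\nu^2/N)$. The nonzero contributions are independent, with tail $Q_1(\xi,t)/Q_1(0,t)=e^{-H(\xi)}$. By Eq. (6),
$$H'(\xi)=\frac{\delta+\xi}{2t}[1+O(t)],\qquad\xi\le L.\tag{B4}$$

Represent these contributions as $\xi_i=H^{-1}(e_i)$. With probability $1-O(1/\nu)$, all the $e_i$ involved are below $2\ln\nu$. On that event $\xi_i=O(\eta)$, and therefore $\xi_i=(\delta/2\nu)\,e_i[1+O(\eta)]$.

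By Eq. (B1), $\mathbb P\{\ell_t>\ell\}$ lies between the two values $\Phi(m(1\pm C\eta),NQ_1(0,t))$, up to $O(1/\nu)$. By Eq. (B2), both differ from $\Phi(m,y)$ by $O(\eta\sqrt\nu)$. This proves Eq. (10) for $y\in[1/\nu,B\nu]$. Monotonicity covers all other $y$, because $\Phi(m,1/\nu)\le1/\nu$ and, by Chebyshev's inequality, $1-\Phi(m,B\nu)=O(1/\nu)$.

For fixed $\ell>0$, the central limit theorem for $\Pi_y-\Pi'_m$ shows that $(Z_N-m)/\sqrt{2m}$ is asymptotically a standard Gaussian variable. The identity
$$\frac{\delta^2}{4t_N}-\frac{\delta^2}{4\mathcal T_{\ell,N}}=\ln\frac{Z_N}m$$
then gives the Gaussian limit with the constants (11).

### 2. Moments

Take $L>\ell$ and set $\hat\ell_t=\sum_i\min(\ell_t^i,L)$, so that $\{\hat\ell_t>\ell\}=\{\ell_t>\ell\}$. Let $t$ correspond to $y=me^v$ with $|v|\le1$. For $q=\pm\sqrt\nu$, Eqs. (B3, B4) give
$$\ln\mathbb E\,e^{q\hat\ell_t}\le Nq\int_0^Le^{q\xi}Q_1(\xi,t)\,d\xi=q\ell e^v+O(1).$$
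The difference $t-t_N$ is of order $v\sqrt\nu\,\sigma_N$. Chernoff's inequality, with $q$ opposite in sign to $v$, therefore yields
$$\mathbb P\{|\mathcal T_{\ell,N}-t_N|>x\sigma_N\}\le Ce^{-c\min(x,\sqrt\nu)}.$$
Since $1/\sigma_N$ grows only as a power of $\nu$, this bounds all rescaled moments on the event $\mathcal T_{\ell,N}\le1$.

For $t\ge1$, use $\mathbb P\{\mathcal T_{\ell,N}>t\}\le e^\ell[S_1(t)]^N$. Here $S_1(t)\le S_1(1)<1$, and $S_1(t)=O(t^{-1/2})$ both in bounded domains and on the half-line. This range contributes to each moment an amount exponentially small in $N$. Uniform integrability follows, and with it Eq. (12).

## Appendix C: Bounded domains

Inverting Eq. (2) requires estimates for complex $q$. We use the duality between the Robin Laplacian $\Delta_q$ and $\mathcal M_p$, discussed for complex parameters in [16]. Throughout, $\operatorname{Re}q\ge0$ and $|q|$ is large. Norms are $L^2$ norms.

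### 1. A uniform resolvent bound

Let $v=P_pf$, with $K=|p|^{1/2}$ large. Multiplying $\Delta v=pv$ by $\min(Kr,1)\,\bar v$ and integrating gives
$$K^2\int_{r>1/K}|v|^2\le\|\nabla v\|^2+K\|v\|\|\nabla v\|.$$
The trace inequality on surfaces parallel to $\Gamma$ gives
$$K^2\int_{r<1/K}|v|^2\le CK\|v\|(\|v\|+\|\nabla v\|).$$
Adding these and using Young's inequality, we get $|p|\|v\|^2\le C_1\|\nabla v\|^2$ for $|p|\ge p_0$.

Fix $\lambda'$ strictly between $\lambda_0$ and the next eigenvalue of $-\Delta_\infty$. Let $\mathcal C$ consist of the two rays leaving $-\lambda'$ at angles $\pm(\pi/2+\theta)$. Let $\mathcal B$ be a small open disk around $-\lambda_0$ whose closure avoids $\mathcal C$ and $0$. Let $\mathcal D$ be the closed region to the right of $\mathcal C$, with $\mathcal B$ removed. Choose $\theta>0$ small and $p_0$ large, so that $\operatorname{Re}p\ge-|p|/(2C_1)$ whenever $p\in\mathcal D$ and $|p|\ge p_0$.

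For $\|f\|=1$, Green's formula gives $\langle\mathcal M_pf,f\rangle=\|\nabla v\|^2+p\|v\|^2$. There are two cases for $p\in\mathcal D$.

- If $|p|\ge p_0$, this number has real part at least $\|\nabla v\|^2/2$ and imaginary part at most $C_1\|\nabla v\|^2$ in modulus. It lies in a fixed sector of half-angle less than $\pi/2$.
- If $|p|\le p_0$, it lies within a bounded distance of $[0,\infty)$, by Eq. (A1).

In both cases, $|q+\langle\mathcal M_pf,f\rangle|\ge c|q|$. Hence $\Delta_q$ has no eigenvalue in $\mathcal D$. The Fredholm alternative makes the Robin problem uniquely solvable there, and
$$\|(q+\mathcal M_p)^{-1}\|\le C/|q|,\qquad p\in\mathcal D.\tag{C1}$$

### 2. Expansion of the survival probability

Checking the boundary condition shows that
$$(p-\Delta_q)^{-1}=(p-\Delta_\infty)^{-1}-P_p(q+\mathcal M_p)^{-1}\partial_n(p-\Delta_\infty)^{-1}.\tag{C2}$$
The two resolvents differ by $O(1/|q|)$ on $\partial\mathcal B$, so their Riesz projections have the same rank. Thus $\Delta_q$ has exactly one eigenvalue $-\lambda(q)$ in $\mathcal B$, and it is simple.

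Apply Eq. (C2) to the constant function $1$, and put $f_p=-\partial_n(p-\Delta_\infty)^{-1}1=\mathcal M_p1/p$. Use the identity
$$(q+\mathcal M_p)^{-1}=q^{-1}-q^{-2}\mathcal M_p+q^{-2}(q+\mathcal M_p)^{-1}\mathcal M_p^2.$$
By Eqs. (A1, C1), the Laplace transform of $S_q$ in time satisfies, on $\mathcal C\cup\partial\mathcal B$,
$$\tilde S_q(p)=\tilde S_\infty(p)+\frac{P_pf_p(x_0)}q-\frac{P_p\mathcal M_pf_p(x_0)}{q^2}+O\Big(\frac{(1+|p|)^c}{|q|^3}\Big).\tag{C3}$$

For each $q$, the boundary term in the quadratic form of $\Delta_q$ has relative bound zero. Its semigroup is therefore analytic for $\operatorname{Re}t>0$, and the inversion contour can be moved to $\mathcal C\cup\partial\mathcal B$. This gives
$$S_q(t)=\psi_q\,e^{-\lambda(q)t}+e^{-\lambda't}F(q,t).$$
Here $\psi_q$ and $-\lambda(q)\psi_q$ are the integrals of $\tilde S_q/(2\pi i)$ and $p\tilde S_q/(2\pi i)$ over $\partial\mathcal B$, and $F$ comes from $\mathcal C$.

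By Eq. (C3), each of $\psi_q$, $\lambda(q)\psi_q$, $F$ and $\partial_tF$ has an expansion $c_0+c_1/q+c_2/q^2+O(|q|^{-3})$, with coefficients and remainder bounded uniformly for $t\ge t_0$. Since $\psi_\infty>0$, so does $\lambda(q)$. So do $e^{\lambda(q)t}S_q$ and $e^{\lambda(q)t}\partial_tS_q$, because the gap $\lambda'-\lambda_0$ absorbs all powers of $t$.

The leading term $e^{\lambda_0t}S_\infty$ is bounded away from zero. Taking logarithms and ratios, we obtain, uniformly for $t\ge t_0$,
$$\frac{S_q}{S_\infty}=\exp\Big[\frac\alpha q-\frac\beta{q^2}+O\Big(\frac t{|q|^3}\Big)\Big],\qquad-\frac{\partial_tS_q}{S_q}=\gamma+O\Big(\frac1{|q|}\Big),\tag{C4}$$
with $\alpha=at+O(1)$, $\beta=bt+O(1)$, and $\gamma\to\lambda_0$ exponentially fast.

It remains to identify $a$ and check positivity. By Eq. (C3), $\alpha S_\infty$ is the inverse transform of $P_pf_p(x_0)$. At $p=-\lambda_0$, the residue of $f_p$ is $-\partial_nu_0\int_\Omega u_0$, and the residue of $P_pf(x_0)$ is $-u_0(x_0)\int_\Gamma f\,\partial_nu_0$. The double pole thus has coefficient $\psi_\infty\int_\Gamma(\partial_nu_0)^2$, which gives the value of $a$ in Eq. (15).

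Moreover, $P_pf_p(x_0)=\mathbb E_{x_0}[e^{-p\tau}f_p(X_\tau)]$, so
$$\alpha(t)S_\infty(t)=\mathbb E_{x_0}\big[-\partial_nS_\infty(t-\tau\,|\,X_\tau);\ \tau<t\big],$$
where $S_\infty(\cdot|x)$ is the survival probability from $x$. This is positive by Hopf's lemma. The first-passage density $\gamma S_\infty$ is positive by the strong maximum principle. Hence, for $t\ge t_0$, both $\alpha/t$ and $\gamma$ lie between positive constants, and $\beta/\alpha$ is bounded.

### 3. Inversion

Let $W=(S_q/S_\infty)^N$. Equation (2) becomes
$$\frac{1-Q_N}{S_\infty^N}=1+\frac1{2\pi i}\int e^{q\ell}(W-1)\frac{dq}q,\tag{C5}$$
with the integral taken along a vertical line. By Eq. (C4), it converges absolutely and can be differentiated in $t$. It follows that $U_N/(N\gamma S_\infty^N)$ is given by the same expression, with $W$ multiplied by $-\partial_tS_q/(\gamma S_q)=1+O(1/|q|)$.

Take the line $q=\omega(1+iy)/\ell$, and note that $\omega$ is of order $\sqrt{Nt}$. For both versions of $W$, Eq. (C4) gives
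$$W=\exp\Big[\frac\omega{1+iy}-\frac{\ell\beta/\alpha}{(1+iy)^2}+O\Big(\frac1{\omega|1+iy|}\Big)\Big].$$
For $|y|\ge1$, we have $|W-1|\le C\omega e^{\omega/2}/|y|$, so this part of the line contributes $O(\omega e^{3\omega/2})$. For $|y|\le1$, the term $-1$ contributes $O(e^\omega)$. The remaining integral is
$$\frac{e^{2\omega}}{2\pi}\int_{-1}^1\exp\Big[-\frac{\omega y^2}{1+iy}-\frac{\ell\beta/\alpha}{(1+iy)^2}\Big]\frac{1+O(1/\omega)}{1+iy}\,dy=\frac{e^{2\omega-\ell\beta/\alpha}}{\sqrt{4\pi\omega}}\,[1+O(1/\omega)]$$
by Laplace's method. The estimate is uniform because $\beta/\alpha$ is bounded and $\operatorname{Re}[y^2/(1+iy)]\ge y^2/2$ on this interval. This proves Eq. (14) and its counterpart for $1-Q_N$.
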